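# Interatomic collisions in a gas with arbitrary tight axial confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pair collisions of atoms confined in one direction by potentials in which the center-of-mass and relative motions do not separate. For arbitrary masses and trap shapes, the quasi2D amplitude is written as a formula of the Petrov–Shlyapnikov type plus a remainder with explicit bounds. We prove that no confinement of a given mean-field thickness binds two identical atoms more weakly than a periodic slab, and that harmonic results bracket the binding energy in anharmonic traps. Closed expressions are obtained for hard walls and for unequal harmonic frequencies. In the latter case the error is of fourth order in the frequency difference. For frequency ratios up to 2, the binding energy is given to 0.21% for all masses and scattering lengths.

## I. Introduction

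Experiments on flat atomic gases are interpreted through the relation between the 3D scattering length $a$ and the amplitude of collisions in the plane. For identical atoms in a harmonic axial trap this relation was found by Petrov and Shlyapnikov [1], following the low-energy result of Ref. [2]. It has since been extended to a finite effective range [3] and to higher partial waves [4]. The solution depends on separating the axial center-of-mass motion. This is impossible if the trap is anharmonic or if the two atoms have different trap frequencies.

The non-separable problem reduces to an integral equation for the wavefunction at contact. This reduction has been used for waveguides [5], optical lattices [6] and mixed dimensions [7,8]. In the quasi2D geometry the equation has been solved numerically for a box [9] and, very recently, for heteronuclear pairs with unequal frequencies [10,11]. These works give accurate values at chosen parameters and show series of confinement-induced resonances. We are not aware of a non-separable counterpart of the formula of Ref. [1] with a proven error, or of bounds valid for all trap shapes.

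In this paper we obtain both for a zero-range interaction. We set $\hbar=1$, denote the reduced mass by $\mu$, and define the thickness $\ell$ by $1/\ell=\int\varphi_1^2\varphi_2^2\,dz$, where $\varphi_i$ are the axial ground states. The ground-channel amplitude is $f_{00}=4\pi/(\ell/a+W+R)$. Here $W$ is a single integral of one-atom quantities. The remainder $R$ vanishes in the case of Ref. [1], and we bound it from both sides below the first resonance.

We then prove two inequalities for the dimer binding energy $E_b$, both valid at every $a$. For identical atoms in any trap,
$$E_b\ge\frac{2}{\mu\ell^2}\,\mathrm{arsinh}^2\!\left(\tfrac12e^{\ell/2a}\right),\tag{1}$$
with equality for a periodic slab. In a symmetric trap with $m\omega_-^2\le U''\le m\omega_+^2$, the energy $E_b$ lies between its harmonic values for $\omega_-$ and $\omega_+$.

Finally, for unequal frequencies $\omega_1$ and $\omega_2$ we show that it is enough to replace $e^{-\omega_0t}$ in the harmonic formula by a weighted mean of $e^{-\omega_1t}$ and $e^{-\omega_2t}$. The error is of order $(\omega_1-\omega_2)^4$, and we bound it explicitly. A finite matrix gives the same order of accuracy when excited channels are open. All numbers derived below are evaluations of the displayed formulas.

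## II. 2D scattering and harmonic confinement

We use the normalization of Ref. [1], in which the scattered wave is $-(i/4)fH_0^{(1)}(q\rho)$. At low energy $\varepsilon=q^2/2\mu$ a 2D amplitude has the form
$$f=\frac{4\pi}{\ln(\varepsilon_*/\varepsilon)+i\pi},\qquad \varepsilon_*=\frac1{2\mu d_*^2},\tag{2}$$
where $d_*$ is the 2D scattering length up to a conventional factor.

For atoms of mass $m$ in a harmonic trap of frequency $\omega_0$, with $l_0=(m\omega_0)^{-1/2}$, the result of Ref. [1] can be written as [12]
$$f_{00}=\frac{4\pi}{\sqrt{2\pi}\,l_0/a+w},\qquad 
w=\int_0^\infty\frac{dt}{t}\left[\frac{e^{\varepsilon t}}{\sqrt{1-e^{-2\omega_0t}}}-\frac1{\sqrt{2\omega_0t}}\right].\tag{3}$$
The integral is taken at $\varepsilon<0$ and continued to $\varepsilon+i0$. At small positive energies $w\to\ln(B\omega_0/\pi\varepsilon)+i\pi$, with $B\approx0.905$ [12].

## III. Scattering in an arbitrary axial potential. General approach

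Let the atoms have masses $m_i$ and move in axial potentials $U_i(z)$, on the line or between hard walls. We assume that the $U_i$ are bounded below and that the one-atom axial partition functions are finite at all temperatures.

A channel $\alpha=(n_1,n_2)$ has the axial wavefunction $\varphi_\alpha(z_1,z_2)$ and the threshold $E_\alpha$, counted from the lowest one. We put $u_\alpha(z)=\varphi_\alpha(z,z)$, $u=u_0=\varphi_1\varphi_2$, and $h_0=\sqrt\ell\,u$, so that $\|h_0\|=1$.

The basic object is the operator with the kernel
$$K_t(z,z')=\sum_\alpha e^{-E_\alpha t}u_\alpha(z)u_\alpha(z').\tag{4}$$
This is the product of the two one-atom propagators in imaginary time. It is therefore pointwise positive, and as an operator it is compact and positive semidefinite.

Let $E_z$ be the sum of the two zero-point energies, counted from the minima of $U_i$. By the Feynman–Kac formula, $K_t(z,z')$ is at most $e^{E_zt}$ times the product of the free propagators. Integrating this product over $z'$, we get
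$$\|K_t\|\le k_te^{E_zt},\qquad k_t=\sqrt{\mu/2\pi t}.\tag{5}$$

We first recall the reduction to an integral equation [5,7,10]. A source $\chi(z)$ at zero separation produces the wavefunction
$$\psi=\varphi_\alpha e^{i\mathbf q\cdot\boldsymbol\rho}+\sum_{\alpha'}\varphi_{\alpha'}\langle u_{\alpha'}|\chi\rangle\int_0^\infty\frac{dt}{t}\,e^{(\varepsilon-E_{\alpha'})t-\mu\rho^2/2t}.\tag{6}$$
In an open channel the integral continues to $i\pi H_0^{(1)}(q_{\alpha'}\rho)$. Since $\int_0^\infty(dt/t)\,k_te^{-\mu\rho^2/2t}=1/\rho$, for $z_1=z_2$ and $\rho\to0$ we have $\psi\to\chi/\rho+u_\alpha+\Gamma\chi$, where
$$\Gamma(\varepsilon)=\int_0^\infty\frac{dt}{t}\left(e^{\varepsilon t}K_t-k_t\right).\tag{7}$$
By Eq. (5), this is a quadratic form bounded above for $\varepsilon<0$. The boundary condition $\psi\to\chi\,(1/\rho-1/a)$ gives $(1/a+\Gamma)\chi=-u_\alpha$, and hence
$$f_{\alpha\alpha'}=4\pi\langle u_{\alpha'}|\,[1/a+\Gamma(\varepsilon)]^{-1}|u_\alpha\rangle.\tag{8}$$

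The continuation of $\Gamma$ from any $\varepsilon'<0$ follows from Eq. (4):
$$\Gamma(\varepsilon)-\Gamma(\varepsilon')=-\sum_\alpha\ln\frac{E_\alpha-\varepsilon-i0}{E_\alpha-\varepsilon'}\;|u_\alpha\rangle\langle u_\alpha|.\tag{9}$$
For $\varepsilon<0$, the top $\Lambda(\varepsilon)$ of the spectrum of $\Gamma$ increases with $\varepsilon$. The binding energy of the lowest dimer is determined by
$$1/a+\Lambda(-E_b)=0.\tag{10}$$

Let $\Delta$ be the lowest nonzero threshold. If both traps are even, only even $\chi$ contribute to $f_{00}$, and we take for $\Delta$ the lowest nonzero threshold with even $u_\alpha$. Let $\Pi=1-|h_0\rangle\langle h_0|$ and $\Gamma_\perp=\Pi\Gamma\Pi$. Block inversion of Eq. (8) gives, for $\varepsilon<\Delta$,
$$f_{00}=\frac{4\pi}{\ell/a+W(\varepsilon)+R(\varepsilon,a)},\tag{11}$$
where
$$W(\varepsilon)=\int_0^\infty\frac{dt}{t}\left[e^{\varepsilon t}Q(t)-\ell k_t\right],\qquad Q(t)=\ell\langle h_0|K_t|h_0\rangle\ge1,\tag{12}$$
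$$R=\ell\,\langle s|(-1/a-\Gamma_\perp)^{-1}|s\rangle,\qquad s=\int_0^\infty\frac{dt}{t}\,e^{\varepsilon t}\,\Pi K_th_0.\tag{13}$$
Omitting $R$ is Schwinger's variational approximation with the trial source $h_0$. Our task is to control $R$.

The ground-channel term of Eq. (4) is proportional to $|h_0\rangle\langle h_0|$ and drops out of $s$ and $\Gamma_\perp$. Their time integrals therefore converge at large $t$ for all $\varepsilon<\Delta$, and $R$ is real. Statements about $R$ assume $\|s\|<\infty$. This holds in smooth traps, where $K_th_0=k_t[h_0+O(t)]$, and we verify it directly in both examples below.

To bound $\Gamma_\perp$, take a normalized $\chi\perp h_0$ and put $t_0=1/[2(E_z+\Delta)]$. For $t<t_0$ we use Eq. (5). For $t>t_0$, Eqs. (4) and (5) give $\langle\chi|K_t|\chi\rangle\le e^{-\Delta(t-t_0)}k_{t_0}e^{E_zt_0}$. Integration over $t$ yields
$$\Gamma_\perp\le\Lambda_\perp=\sqrt{\frac{\mu(E_z+\Delta)}{\pi}}\;\Phi\!\left(\frac{E_z+\varepsilon}{2(E_z+\Delta)}\right),\tag{14}$$
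$$\Phi(\xi)=\int_0^1\frac{e^{\xi x}-1}{x^{3/2}}\,dx-2+\sqrt e\int_1^\infty e^{-(1/2-\xi)x}\,\frac{dx}{x}.$$
We thus obtain
$$0\le R\le\frac{\ell\,\|s\|^2}{-1/a-\Lambda_\perp}\qquad\text{for } 1/a<-\Lambda_\perp.\tag{15}$$

The function $\Phi$ is increasing, with $\Phi(1/8)\approx-0.514$ and $\Phi(1/5)\approx-0.09$. Hence, in any trap with $\Delta\ge3E_z/2$, Eq. (15) at threshold covers all $a<0$ and the unitarity limit.

The poles of $R$ are the confinement-induced resonances. The inequality $R\ge0$ holds for all $1/a$ below the first of them. Beyond it, $|R|$ is at most $\ell\|s\|^2$ divided by the distance from $-1/a$ to the spectrum of $\Gamma_\perp$.

## IV. Quasi2D regime

Since $Q=1+O(e^{-\Delta t})$, for $0<\varepsilon<\Delta$ and any reference energy $E>0$ we have
$$W=\ln\frac E\varepsilon+i\pi+\int_0^\infty\frac{dt}{t}\left[e^{\varepsilon t}(Q-1)+e^{-Et}-\ell k_t\right].\tag{16}$$
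At low energies $W\to\ln(\varepsilon_0/\varepsilon)+i\pi$, which defines $\varepsilon_0$. Equation (11) then takes the form (2) with
$$\varepsilon_*=\varepsilon_0\exp\left[\ell/a+R(0,a)\right].\tag{17}$$
By Eq. (15), $R=O(a)$ for $a\to0^-$. Thus $\varepsilon_0$ is the exact counterpart of the harmonic constant $B\omega_0/\pi$.

As an example, consider identical atoms between hard walls at $z=0$ and $z=L$, in units $m=L=1$. Then $u=1-\cos2\pi z$ and $\ell=2/3$. Besides the ground channel $(1,1)$, only two families overlap with $u$, both with $n\ge2$:

- The channels $(n,n)$ have $u_\alpha=1-\cos2\pi nz$, $E_\alpha=\pi^2(n^2-1)$, and overlap $1$.
- The channels $(n\mp1,n\pm1)$ have $u_\alpha=\cos2\pi z-\cos2\pi nz$, $E_\alpha=\pi^2n^2$, and overlap $-1/2$.

Therefore
$$Q=1+\frac49\sum_{n\ge2}\left[e^{-\pi^2(n^2-1)t}+\tfrac12e^{-\pi^2n^2t}\right].\tag{18}$$
The derivative $dW/d\varepsilon=\int_0^\infty e^{\varepsilon t}Q\,dt$ is summed with the product formula for $\sinh$. The integration constant is fixed by the condition $W(-\kappa^2)+\kappa\ell\to0$ at large $\kappa$, which follows from Eq. (12). With $\kappa_1^2=\kappa^2-\pi^2$ we find
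$$W(-\kappa^2)=-\frac59\ln\kappa^2-\frac49\ln\frac{2\sinh\kappa_1}{\kappa_1}-\frac29\ln\frac{2\sinh\kappa}{\kappa(\pi^2+\kappa^2)}.\tag{19}$$
For $\kappa\to0$ we have $2\sinh\kappa_1/\kappa_1\to\kappa^2/\pi^2$, so that $\varepsilon_0=\pi^{4/3}2^{-2/9}$.

The same list of channels gives
$$\Pi K_tu=\sum_{n\ge2}\left[e^{-\pi^2(n^2-1)t}-e^{-\pi^2n^2t}\right]\Pi(1-\cos2\pi nz).$$
At $\varepsilon=0$ the time integral in Eq. (13) replaces the bracket by $c_n=-\ln(1-n^{-2})$. Since $\sum c_n=\ln2$ and $\sum c_n^2<0.105$,
$$\ell\|s\|^2=\tfrac49\left[\tfrac13\ln^22+\tfrac12\sum c_n^2\right]<0.095.$$
Here $E_z=\pi^2$ and $\Delta=3\pi^2$, so $\Lambda_\perp=\sqrt{2\pi}\,\Phi(1/8)<-1.28$. Restoring units, for all $L/a<1.28$ we have
$$\varepsilon_*=\frac{\pi^{4/3}2^{-2/9}}{mL^2}\exp\left(\frac{2L}{3a}+R\right),\qquad0\le R\le\frac{0.095}{1.28-L/a}.\tag{20}$$
Even at unitarity this fixes $d_*$ to better than 4%.

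## V. The weakest possible binding

We now derive Eq. (1). Let $\mathcal P(z)=\int\varphi_1^2(z'+z)\varphi_2^2(z')\,dz'$ be the distribution of the axial separation of two noninteracting atoms. The only additional assumption is
$$\mathcal P(z)\le\mathcal P(0)=1/\ell.\tag{21}$$
For identical atoms in any trap this is the Cauchy–Schwarz inequality. It also holds for different atoms in concentric symmetric single wells, where both densities are even and decrease with $|z|$.

Consider the Laplace transform
$$G(E)=\int_0^\infty e^{-Et}\langle u|K_t|u\rangle\,dt=\sum_\alpha\frac{\langle u|u_\alpha\rangle^2}{E_\alpha+E}.$$
It is a diagonal element of the two-atom axial resolvent. Writing axial wavefunctions as $\varphi_1\varphi_2F(z_1,z_2)$, we have
$$G=\max_F\left\{2\int u^2F(z,z)\,dz-\iint\varphi_1^2\varphi_2^2\left[\sum_i\frac{(\partial_iF)^2}{2m_i}+EF^2\right]dz_1dz_2\right\}.\tag{22}$$
For $F$ depending only on $z=z_1-z_2$, the functional becomes
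$$2F(0)/\ell-\int\mathcal P\,\left[F'^2/2\mu+EF^2\right]dz.$$

We introduce the coordinate $y(z)=\ell\int_0^z\mathcal P\,dz'$. It runs over an interval of length $\ell$, and $0\le y'\le1$ by Eq. (21). Take $F=\tilde F(y(z))$ with $\tilde F$ of period $\ell$. Then
$$\ell\int\mathcal PF^2dz=\int_0^\ell\tilde F^2dy,\qquad\ell\int\mathcal PF'^2dz\le\int_0^\ell\tilde F'^2dy.$$
Maximizing over $\tilde F$ gives the Green function of a free particle on a circle of length $\ell$, at coinciding points:
$$\ell G(E)\ge\frac\mu\kappa\coth\frac{\kappa\ell}2,\qquad\kappa=\sqrt{2\mu E}.$$

The Laplace transforms of $Q$ and $k_t$ are $\ell^2G$ and $\mu/\kappa$. Using $e^{-Et}/t=\int_E^\infty e^{-E't}dE'$ in Eq. (12), we obtain
$$W(-E)\ge-\kappa\ell+\ell\int_\kappa^\infty\left(\coth\frac{\kappa'\ell}2-1\right)d\kappa'=-2\ln\left(2\sinh\frac{\kappa\ell}2\right).\tag{23}$$
Since $\Lambda\ge W/\ell$, Eq. (10) gives $2\sinh(\kappa\ell/2)\ge e^{\ell/2a}$ at $E=E_b$. This is Eq. (1).

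The limit $\kappa\to0$ of Eq. (23) gives $2\mu\ell^2\varepsilon_0\ge1$. By Eq. (17), for all $1/a$ below the first resonance,
$$d_*\le\ell\,e^{-\ell/2a}.\tag{24}$$

The argument is unchanged if $z$ lies on a circle carrying any potential. For the free circle, $\mathcal P$ is constant, $K_th_0\propto h_0$, and every inequality becomes an equality. This is the periodic slab solved in Refs. [13,14], which we thus identify as the extremal confinement. We do not claim that equality can be approached on the line. For comparison, $2\mu\ell^2\varepsilon_0$ equals $2B\approx1.81$ in a harmonic trap and about $1.75$ between hard walls.

## VI. Comparison with harmonic confinement

Let $U_i=m_i\omega_i^2z^2/2+V_i(z)$, and let $E_b^{h}$ be the binding energy at $V_i=0$. We will show that, for all masses and all $a$,
$$\begin{aligned}E_b&\ge E_b^{h}&&\text{if both }V_i\text{ are even and nondecreasing in }|z|,\\E_b&\le E_b^{h}&&\text{if both }V_i\text{ are concave.}\end{aligned}\tag{25}$$
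Convexity arguments for Gaussian path integrals go back to Brascamp and Lieb [15]. Here we apply them to the repeated encounters of two atoms.

The quantity $\mathcal C=\langle u|K_{t_1}\cdots K_{t_n}|u\rangle$ is a probability density in the ground-state path integral. It is the density for $z_1-z_2$ to vanish at $n+1$ instants separated by $t_1,\dots,t_n$.

Let $X=(X_1,X_2)$ be the Gaussian ground-state paths of the harmonic traps, and let $X^\circ$ be these paths conditioned on the $n+1$ encounters. Define the weight
$$\mathcal G_T(X)=\exp\left\{-\int_{-T}^T[V_1(X_1)+V_2(X_2)]\,dt\right\}.$$
The limit $T\to\infty$ projects onto the true ground state, so the Feynman–Kac formula gives
$$\frac{\mathcal C}{\mathcal C^{h}}=\lim_{T\to\infty}\frac{\langle\mathcal G_T(X^\circ)\rangle}{\langle\mathcal G_T(X)\rangle}.\tag{26}$$
The conditions are linear. Hence $X=X^\circ+Y$, where $X^\circ$ and $Y$ are independent centered Gaussian processes.

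In the first case of Eq. (25), discretize time. The weight becomes a product of even functions decreasing away from zero. It is therefore a positive mixture of indicators of symmetric convex sets. Anderson's theorem [16] states that shifting a centered Gaussian vector cannot increase the probability of such a set. Applying it at fixed $Y$ gives $\mathcal C\ge\mathcal C^{h}$.

In the second case $\mathcal G_T$ is a convex functional. Jensen's inequality for the average over $Y$ gives $\mathcal C\le\mathcal C^{h}$.

We now pass from $\mathcal C$ to $\Lambda$. For $\varepsilon<0$, the operator $\Gamma_\delta=\int_\delta^\infty(dt/t)e^{\varepsilon t}K_t$ is compact and has a positive kernel. Its top eigenvector is positive and overlaps with $u$, so
$$\|\Gamma_\delta\|=\lim_{n\to\infty}\langle u|\Gamma_\delta^n|u\rangle^{1/n}.$$
These moments are positive integrals of $\mathcal C$. The norms $\|\Gamma_\delta\|$ are thus ordered in the same way as $\mathcal C$. It remains to show that $\|\Gamma_\delta\|-2k_\delta\to\Lambda$ for $\delta\to0$.

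Put $A_\delta=\Gamma_\delta-2k_\delta$. Equation (5) gives $A_\delta\le A_{\delta'}+O(\sqrt{\delta'})$ for $\delta<\delta'$, and the same upper bound holds for $\Gamma$. Hence the top eigenvalue of $A_\delta$ has a limit $\Lambda_*\ge\Lambda$.

Let $\chi$ be a weak limit point of the normalized top eigenvectors. Compactness of $\Gamma_{\delta'}$ implies
$$\langle\chi|A_{\delta'}|\chi\rangle-2k_{\delta'}\left(1-\|\chi\|^2\right)\ge\Lambda_*-O(\sqrt{\delta'}).$$
For $\delta'\to0$ the first term is bounded above, while $k_{\delta'}\to\infty$. This forces $\|\chi\|=1$ and $\langle\chi|\Gamma|\chi\rangle\ge\Lambda_*$. Thus $\Lambda_*=\Lambda$, and Eq. (10) yields Eq. (25).

For identical atoms in a symmetric trap with $m\omega_-^2\le U''\le m\omega_+^2$, we apply the first line of Eq. (25) with $\omega_-$ and the second with $\omega_+$. The poles of Eq. (3) at these two frequencies then bracket the exact $E_b$. Equation (25) also shows that the binding energy of a heteronuclear pair is nondecreasing in each trap frequency separately.

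## VII. Unequal confinement frequencies

Consider now concentric harmonic traps with frequencies $\omega_1$ and $\omega_2$. We denote the smaller one by $\omega_-$ and the larger by $\omega_+$, so that $\Delta=2\omega_-$. Let
$$p_1=1-p_2=\frac{m_2\omega_2}{m_1\omega_1+m_2\omega_2},\qquad\bar\omega=p_1\omega_1+p_2\omega_2,\qquad x_i=e^{-\omega_it}.$$
Then $\ell^2=\pi/m_1\omega_1+\pi/m_2\omega_2$ and $\ell k_t=(2\bar\omega t)^{-1/2}$. The mismatch of the traps enters through
$$\eta=p_1p_2\frac{(\omega_1-\omega_2)^2}{\omega_1\omega_2},\qquad b(t)=\frac{p_1p_2(x_1-x_2)^2}{p_1(1-x_1^2)+p_2(1-x_2^2)}.\tag{27}$$

In the unit of length $(m_1\omega_1+m_2\omega_2)^{-1/2}$ we have $h_0\propto e^{-z^2/2}$. The product of the two oscillator propagators is
$$K_t=\mathcal N\exp\left[-\tfrac12A(z^2+z'^2)+Czz'\right],\qquad\mathcal N=\frac1\pi\sqrt{\frac{p_1p_2}{(1-x_1^2)(1-x_2^2)}},\tag{28}$$
where
$$A=p_2\coth\omega_1t+p_1\coth\omega_2t,\qquad C=\frac{p_2}{\sinh\omega_1t}+\frac{p_1}{\sinh\omega_2t}.$$
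Put $\gamma^2=A^2-C^2$ and $T_i=\tanh(\omega_it/2)$. Multiplying $A+C$ by $A-C$ gives
$$\gamma^2-1=p_1p_2\frac{(T_1-T_2)^2}{T_1T_2}=2(A+1)\,b,\qquad0\le\gamma^2-1\le\eta.\tag{29}$$
The last inequality holds because the concavity of $\tanh$ keeps $T_1/T_2$ between $1$ and $\omega_1/\omega_2$.

A Gaussian integration gives $Q=2\sqrt\pi\,\ell\mathcal N/\sqrt{\gamma^2+2A+1}$. With Eq. (29) this reduces to $Q=[1-(p_1x_1+p_2x_2)^2]^{-1/2}$. Therefore
$$W(\varepsilon)=\int_0^\infty\frac{dt}{t}\left[\frac{e^{\varepsilon t}}{\sqrt{1-\left(p_1e^{-\omega_1t}+p_2e^{-\omega_2t}\right)^2}}-\frac1{\sqrt{2\bar\omega t}}\right].\tag{30}$$
For equal frequencies this is Eq. (3). We will bound the error of Eq. (30) in terms of
$$I(\varepsilon)=\int_0^\infty\frac{dt}{t}\,e^{\varepsilon t}\,b(t)\,Q(t),\tag{31}$$
which is of second order in $\omega_1-\omega_2$.

The kernel (28) is a Mehler kernel. Its eigenfunctions are oscillator states of parity $(-1)^n$ with eigenvalues $\lambda_0\zeta^n$, where $\lambda_0=\mathcal N\sqrt{2\pi/(A+\gamma)}$ and $(\zeta+\zeta^{-1})/2=A/C$. The ratio $A/C$ is a weighted mean of $\cosh\omega_1t$ and $\cosh\omega_2t$, so $\zeta\le e^{-\omega_-t}$. Moreover,
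$$\left(\frac{\ell\lambda_0}{Q}\right)^2=1+\frac{(\gamma-1)^2}{2(A+\gamma)}.$$
Using $\gamma-1\le(\gamma^2-1)/2$ and Eq. (29), we get
$$0\le\ell\lambda_0-Q\le Q\,\frac{(\gamma^2-1)^2}{16(A+1)}\le\frac\eta8\,bQ.\tag{32}$$

Integration over $t$ gives $W\le\ell\Lambda\le W+\eta I(0)/8$ for $\varepsilon<0$. Let $\bar E$ be the root of $\ell/a+W(-\bar E)=0$. Since $Q\ge1$, we have $-dW(-E)/d\ln E\ge1$. Equation (10) then shows that, for every $a$,
$$\bar E\le E_b\le\bar E\,\exp\left[\eta I(0)/8\right].\tag{33}$$

For the amplitude we need $s$ and $\Gamma_\perp$. One more Gaussian integration gives $K_th_0\propto e^{-bz^2}h_0$. Hence
$$\ell^2\|\Pi K_th_0\|^2=Q^2\left[\frac{1+b}{\sqrt{1+2b}}-1\right]\le\frac{b^2Q^2}2,$$
and $\ell\|s\|\le I(\varepsilon)/\sqrt2$.

Next, take an even normalized $\chi\perp h_0$. By Ky Fan's principle [17], the expectation values of $K_t$ in $h_0$ and $\chi$ add up to at most the sum of the two largest even eigenvalues, $\lambda_0(1+\zeta^2)$. Thus
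$$\ell\langle\chi|K_t|\chi\rangle\le Qe^{-2\omega_-t}+2(\ell\lambda_0-Q),$$
which gives $\ell\Gamma_\perp\le W(\varepsilon-2\omega_-)+\eta I(\varepsilon)/4$. Substituting both estimates into Eq. (13), for $\varepsilon<2\omega_-$ we obtain
$$0\le R\le\frac{I^2(\varepsilon)}{2D}\qquad\text{whenever}\qquad D=-\frac\ell a-W(\varepsilon-2\omega_-)-\frac{\eta I(\varepsilon)}4>0.\tag{34}$$
The errors in Eqs. (33) and (34) are both of fourth order in $\omega_1-\omega_2$.

These bounds can be made elementary. Put $\tau=\omega_+/\omega_-$ and $\nu=1/2-\varepsilon/\omega_-\ge0$. We have
$$Q^{-2}\ge\sum_ip_i(1-x_i^2)\ge2t\sum_ip_i\omega_ie^{-\omega_it}.$$
The middle expression is also at least $1-e^{-2\omega_-t}\ge2\omega_-te^{-\omega_-t}$. Inserting this into Eq. (31) gives
$$I(\varepsilon)\le p_1p_2\,\frac{\sqrt{2\pi}}3\left[\nu^{3/2}-2(\nu+\tau-1)^{3/2}+(\nu+2\tau-2)^{3/2}\right].\tag{35}$$
The right-hand expression gives $Q\le\ell k_te^{\omega_+t/2}$. Hence, for $\tau\le3+2\nu$,
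$$-W(\varepsilon-2\omega_-)\ge\sqrt{\pi(3+2\nu-\tau)/\tau}.\tag{36}$$

Since $p_1p_2\le1/4$, the following estimates hold for all masses.

For $\tau\le2$ we have $\eta\le1/8$ and $I(0)<0.133$. Equation (30) then gives $E_b$ to within 0.21% at every $a$. For $a<0$ and at unitarity, $R(0,a)<0.005$, so $d_*$ is accurate to 0.25%. In the same range of $a$ and for $0<\varepsilon\le\omega_-/2$, we have $I<0.174$ and $R<0.0122$. As $\mathrm{Im}\,W=\pi$, omitting $R$ changes $f_{00}$ by less than 0.4%.

For $\tau\le3$ we have $\eta\le1/3$ and $I(0)<0.417$. The corresponding errors are below 1.8% for $E_b$ and 4.5% for $d_*$. At larger ratios, Eqs. (33) and (34) should be used with the integrals themselves.

## VIII. Confinement-dominated 3D regime

We finally allow excited channels to be open, keeping the traps of Sec. VII. Let $h_n=h_0\,\mathrm{He}_n(\sqrt2z)/\sqrt{n!}$, where $\mathrm{He}_n$ are the Hermite polynomials of the standard normal distribution. An oscillator basis of a different width was used for numerical diagonalization in Ref. [11]. With the present width, $u_\alpha$ lies in the span of $h_0,\dots,h_{n_1+n_2}$.

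Integrating Eq. (28) against the generating function of $\mathrm{He}_n$, we find
$$\ell\sum_{n,j}\langle h_n|K_t|h_j\rangle\frac{v^nv'^j}{\sqrt{n!\,j!}}=Q\exp\left[g\,vv'-\tfrac r2\left(v^2+v'^2\right)\right],\tag{37}$$
where
$$r=\frac b{1+b},\qquad g=\frac{C}{(A+1)(1+b)}\le e^{-\omega_-t}.$$
Together with Eqs. (7) and (9), this expresses every matrix element of $\Gamma$ as a single integral.

Choose $N$ such that $\varepsilon<(N+1)\omega_-$. Let $\Gamma_N$ be the block of $\Gamma$ with $n,j\le N$, let $\Gamma_>$ be the complementary block, and let $S$ be the block coupling them. All open channels contribute only to $\Gamma_N$. Hence $S$ and $\Gamma_>$ are real, and Eq. (8) becomes
$$f_{\alpha\alpha'}=4\pi\langle u_{\alpha'}|\left(1/a+\Gamma_N+\Sigma\right)^{-1}|u_\alpha\rangle,\qquad\Sigma=S^\dagger(-1/a-\Gamma_>)^{-1}S.\tag{38}$$

By Eq. (37), an element of $K_t$ with $j\le N<n$ is a sum over $i\le j$ of terms $Q\,g^ir^{(n+j)/2-i}$, in which $n-i$ and $j-i$ are even. Their coefficients grow at most as a power of $n$. Each term contains at least one factor of
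$$r\le p_1p_2(\tau-1)^2\,\frac{(\omega_-t)^2}{e^{2\omega_-t}-1}.$$
For small $\tau-1$, the sum over $n$ in the norm is therefore bounded by a constant times its first term. That term is $O(t^{1/2})$ at short times. At long times it decays at least as $e^{-(N+1)\omega_-t}$ times a power of $t$.

The integral (7) thus gives $\|S\|=O((\tau-1)^2)$ at fixed $N$ and $\varepsilon/\omega_-$. Consequently $\Sigma=O((\tau-1)^4)$, provided that $-1/a$ stays away from the spectrum of $\Gamma_>$.

Omitting $\Sigma$ leaves an explicit $(N+1)\times(N+1)$ formula for all elastic and level-changing amplitudes. It is exactly unitary, because $\Sigma$ is Hermitian and the whole imaginary part of $\Gamma$ is retained. For equal frequencies $r=0$ and $g=e^{-\omega_0t}$. Then $\Sigma$ vanishes, $\Gamma_N$ is diagonal in the center-of-mass quantum number, and we recover the amplitudes of Ref. [1].

## IX. Concluding remarks

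We have extended the analytic theory of collisions under tight axial confinement to traps in which the center-of-mass motion does not separate. The amplitude keeps the form (11), with a remainder bounded by Eqs. (15) and (34). For hard walls and for unequal harmonic frequencies, Eqs. (19), (20) and (30) replace the solution of an integral equation, with a stated accuracy. The inequalities (1) and (25) hold at every scattering length, and the first requires no knowledge of the excited axial states.

All results refer to a zero-range interaction. Narrow Feshbach resonances need the effective-range terms included in Refs. [10,11]. The closed formulas for the amplitude also do not apply near the confinement-induced resonances, where $R$ has poles and one must retain the corresponding states in Eq. (38). The bounds on the binding energy are not affected by these resonances.
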